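\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{sublemma}[lemma]{Sublemma}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\den}{\operatorname{den}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Kf}{K_B^{\mathrm{fin}}(X)}

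\begin{document}

\title[Denominators of affine Grothendieck polynomials]
{The span and the denominators of affine Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashiwara and Shimozono showed that the Schubert classes in the
equivariant K-group of an affine flag manifold are combinations of line
bundles once all the $1-q^r$ are inverted. We determine, without
localizing, the module that these classes span. In untwisted types we
show that the denominator of a class of codimension $\ell$ divides
$(1-q)\cdots(1-q^{\ell-1})$, and that no smaller bound depending only on
$\ell$ is possible. We also prove that their theorem fails in every
indefinite type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Kac-Moody algebra with an indecomposable symmetrizable
Cartan matrix, weight lattice $P$ and Weyl group $W$. Let $X=G/B_-$ be
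its flag manifold in the sense of \cite{K}. The Schubert variety $X_w$
has codimension $\ell(w)$, and an element of $K_B(X)$ is a possibly
infinite combination of the classes $[\OO_{X_w}]$ with coefficients in
$\A=K_B(\mathrm{pt})=\Z[P]$. We write $\Kf$ for the module of finite
combinations. The line bundles $\OO_X(\la)$ give the equivariant Borel map
\[
\beta\colon\ \E=\A\otimes_{\Z[P]^W}\Z[P]\longrightarrow K_B(X).
\]
For a simply connected semisimple group it is bijective \cite{KK}, and
for $SL(n)$ the Schubert classes are represented by the double
Grothendieck polynomials \cite{LS}.

Suppose that $\g$ is affine. Let $\delta$ be the null root,
$q=\e^\delta$, and $R=\Z[q^{\pm1},(1-q^r)^{-1}\,;\,r>0]$. The main
theorem of Kashiwara-Shimozono \cite[Theorem 4.4]{KS} states that
\begin{equation}\label{eq:KS}
[\OO_{X_w}]=\beta(\G_w)\quad\text{for some }
\G_w\in R\otimes_{\Z[q^{\pm1}]}\E .
\end{equation}
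The element $\G_w$ is unique and is called the affine Grothendieck
polynomial. This leaves three questions. Which polynomials do the $\G_w$
span? Which denominators do they need? For which $\g$ does such a theorem
hold?

We answer the first question over $\A$ itself. Put
$(q;q)_r=(1-q)\cdots(1-q^r)$. Let $W_0$ be the finite Weyl group, $n$ its
rank, and $\kappa^*$ the dual Coxeter number. For $\la\in\Z_{\ge0}^n$ put
$(q)_\la=\prod_i(q^{d_i};q^{d_i})_{\la_i}$. The integers
$d_i\in\{1,2,3\}$ are given in \S\,\ref{sec:aff}, and are all $1$ in
untwisted types. Let $\E^\circ\subset\E$ be the $\A$-span of $1$ and of
the weights whose level lies strictly between $-\kappa^*$ and $0$.

\medskip\noindent
{\bf Theorem \ref{th:span}}. {\it The Borel map gives an exact sequence
\[
0\to\E^\circ\to\Kf\to\bigoplus_{\la}
\bigl(\A/(q)_\la\A\bigr)^{\oplus(\kappa^*-1)|W_0|}\to0 .
\]
In particular $R\otimes\E^\circ\simeq R\otimes\Kf$.}

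\medskip
In fact we give an explicit basis of $\Kf$ in which this map is diagonal.
The next result concerns the least common denominator $\den(w)$ of the
coefficients of a single $\G_w$. Put $d=\max_id_i$.

\medskip\noindent
{\bf Theorem \ref{th:den}}. {\it There is an explicit constant $C$,
depending only on $\g$, such that for every $w\ne e$
\[
(q;q)_{\lfloor(\ell(w)-1)/C\rfloor}\ \bigm|\ \den(w)\ \bigm|\
(q^d;q^d)_{\ell(w)-1}.
\]
In each of the types $A_n^{(1)}$ and $C_n^{(1)}$ the upper bound is
attained in every length.}

\medskip
Thus the pole of $\G_w$ at a given root of unity has order growing
linearly with $\ell(w)$. If a single cyclotomic polynomial is left
uninverted, only finitely many Schubert classes lie in the image of
$\beta$. We do not obtain a closed formula for every $\den(w)$, and we do
not claim that the upper bound is attained in every type.

The answer to the third question is that only the finite and affine types
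occur, even if arbitrary denominators are allowed.

\medskip\noindent
{\bf Theorem \ref{th:indef}}. {\it If $\g$ is of indefinite type, there
is a $w$ such that no non-zero $\A$-multiple of $[\OO_{X_w}]$ is in the
image of $\beta$. In rank at least three this holds for all but an
exponentially small proportion of the elements of length at most $\ell$.}

\medskip
We use \eqref{eq:KS} and the recursion for $\G_w$ from \cite[\S\,7]{KS}.
The opposite expansion, of a line bundle in Schubert classes, is given by
the Chevalley rules of Lenart-Shimozono \cite{LeS}. The closest recent
work is that of L\"owit \cite{Lo}. Proving a conjecture of Bezrukavnikov
modelled on \cite{BF}, he describes the complexified equivariant K-ring
of the affine Grassmannian as the completion of an explicit ring. His
generators are essentially the logarithmic coefficients of our series
\eqref{eq:Sigma}. Our results are integral and concern finite
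combinations, so no completion is taken. Our basis combines Steinberg's
basis \cite{St} with an analogue of the $q$-binomial basis for
integer-valued polynomials (see \cite{HH}).

\smallskip
Notation is fixed in \S\,\ref{sec:flag}. In \S\,\ref{sec:dem} we prove a
maximum principle for the weights of $\G_w$, which underlies both
Theorem~\ref{th:den} and Theorem~\ref{th:indef}. The affine results are
stated in \S\,\ref{sec:aff}. We construct the basis in
\S\,\ref{sec:int} and deduce Theorem~\ref{th:span} in
\S\,\ref{sec:span}. After the estimate of \S\,\ref{sec:wt}, we prove the
two bounds in \S\,\ref{sec:den} and exhibit the extremal examples in
\S\,\ref{sec:ex}. The indefinite types are treated in
\S\,\ref{sec:indef}.

\section{Flag manifolds}\label{sec:flag}

From now on the Cartan matrix $(a_{ij})_{i,j\in I}$ is indecomposable,
symmetrizable and not of finite type. The lattice $P$ contains linearly
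independent simple roots $\al_i$ and fundamental weights $\La_i$. The
simple coroots $h_i\in\operatorname{Hom}(P,\Z)$ satisfy
$\lan h_i,\al_j\ran=a_{ij}$ and $\lan h_i,\La_j\ran=\delta_{ij}$. With
$L=\bigoplus\Z\La_i$ we have $P=L\oplus P^W$. Set
\[
\bar P=P/P^W\simeq\Z^I,\qquad V=\R\otimes\bar P .
\]
The image of $\la$ in $\bar P$ is $\bar\la$. We omit the bar in
computations that take place in $V$.

Let $\F$ be the fraction field of $\A=\Z[P]$. Put
$\E=\A\otimes_{\Z[P^W]}\Z[P]$ and $\E_\F=\F\otimes_\A\E$. This agrees with
the introduction, since $\Z[P]^W=\Z[P^W]$ by Lemma~\ref{lem:out} below.
We write $\e^\la$ for $\e^\la\otimes1$ and $x^\la$ for $1\otimes\e^\la$.
Thus $x^\la=\e^\la$ for $\la\in P^W$, and $\{x^\la\}_{\la\in L}$ is an
$\A$-basis of $\E$. The group $W$ acts $\F$-linearly on $\E_\F$ by
$wx^\la=x^{w\la}$. The \emph{value} $f(w)\in\F$ of $f\in\E_\F$ is defined
by linearity from $x^\la(w)=\e^{w\la}$. The Demazure operators are
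\[
\D_if=\frac{f-x^{-\al_i}s_if}{1-x^{-\al_i}} .
\]

We need the following facts from \cite[\S\S\,2, 3]{KS}. We have
$K_B(X)=\prod_w\A[\OO_{X_w}]$, and $\beta$ is the $\A$-linear map with
$\beta(x^\la)=[\OO_X(\la)]$. The restrictions
$i_v^*\colon K_B(X)\to\A$ to the fixed points satisfy
$i_v^*\beta(f)=f(v)$ and
\begin{equation}\label{eq:tri}
i_v^*[\OO_{X_w}]=0\ \text{ unless }v\ge w,\qquad
i_w^*[\OO_{X_w}]=\prod_{\al>0,\ w^{-1}\al<0}(1-\e^\al).
\end{equation}
Finally, $\beta$ intertwines $\D_i$ with the operator on $K_B(X)$ given
term by term by
\begin{equation}\label{eq:D}
\D_i[\OO_{X_w}]=
\begin{cases}
[\OO_{X_{ws_i}}]&\text{if }ws_i<w,\\
[\OO_{X_w}]&\text{if }ws_i>w.
\end{cases}
\end{equation}
We extend $\beta$ to a map $\E_\F\to\F\otimes_\A K_B(X)$.

The ring $\E_\F$ is graded by $\bar P$. Let $\supp f\subset\bar P$ be the
finite set of degrees occurring in $f$. For $\la\in P$, define
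$f[\la]\in\F$ by requiring that $f[\la]x^\la$ be the component of $f$ of
degree $\bar\la$. Then
\begin{equation}\label{eq:coef}
(s_if)[\la]=f[s_i\la],\qquad
f[\la+\nu]=\e^{-\nu}f[\la]\quad(\nu\in P^W).
\end{equation}
The second formula shows that
\begin{equation}\label{eq:fin}
\text{$\la\mapsto f[\la]$ takes each non-zero value only finitely often.}
\end{equation}

Let $\Cc$ be the set of $\eta\in\sum_i\R_{>0}h_i$ such that
$\lan\eta,\al_j\ran\le0$ for all $j$. In the affine case it contains the
canonical central element $c$. In the indefinite case it contains a point
at which all these inequalities are strict \cite[Theorem 4.3]{Kac}.

\begin{lemma}\label{lem:out}
Let $\eta\in\Cc$ and $\la\in P\setminus P^W$ satisfy
$\lan\eta,\la\ran\ge0$. There is an infinite sequence of distinct weights
$\la_0=\la$, $\la_{r+1}=s_{i_r}\la_r$, with $\lan\eta,\la_r\ran\ge0$ and
$\lan h_{i_r},\la_r\ran>0$ for all $r$.
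\end{lemma}

\begin{proof}
The hypotheses give an $i$ with $\lan h_i,\la\ran>0$, and $s_i\la$
satisfies them again. The weights are distinct because each step
subtracts a positive multiple of a simple root.
\end{proof}

Applying this to $\pm\la$, we see that every weight outside $P^W$ has an
infinite orbit. By \eqref{eq:fin} it follows that
\begin{equation}\label{eq:inv}
(\E_\F)^W=\F .
\end{equation}
In the affine case the next lemma is \cite[Corollary 4.3]{KS}.

\begin{lemma}\label{lem:inj}
The map $\beta$ is injective.
\end{lemma}

\begin{proof}
Let $\F_0$ be the fraction field of $\Z[P^W]$. We first show that $\F_0$
is the fixed field for the natural action of $W$ on $\F$. Let $a/b\ne0$
be invariant, with $a,b\in\A$ coprime. Then $W$ multiplies $a$ and $b$ by
units. The differences of the exponents of $a$ therefore form a finite
$W$-stable set, which must lie in $P^W$. The same holds for $b$. So
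$a/b\in\e^\mu\F_0$ for some $\mu$, and invariance gives $\mu\in P^W$.

If $\beta$ is not injective, there is a non-trivial relation
$\sum_{\la\in L}\gamma_\la\e^{w\la}=0$, with $\gamma_\la\in\F$, valid for
all $w\in W$. Take one with the fewest terms and with one coefficient
equal to $1$. For $v\in W$ the $v(\gamma_\la)$ also form a relation, so
$v(\gamma_\la)=\gamma_\la$ by minimality. Thus $\gamma_\la\in\F_0$. But
the $\e^\la$ ($\la\in L$) are linearly independent over $\F_0$.
\end{proof}

\section{Demazure operators}\label{sec:dem}

Put $\partial_i=\D_i-1$, and let $\beta(f)=\sum_w\gamma_w[\OO_{X_w}]$. By
\eqref{eq:D}, if $us_i>u$ then the coefficient of $[\OO_{X_u}]$ in
$\beta(\partial_if)$ is $\gamma_{us_i}$. Hence
\begin{equation}\label{eq:extract}
\gamma_w=(\partial_{i_1}\cdots\partial_{i_\ell}f)(e)
\quad\text{if $w=s_{i_1}\cdots s_{i_\ell}$ is reduced.}
\end{equation}

Call $w$ \emph{polynomial} if $[\OO_{X_w}]=\beta(\G_w)$ for some
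$\G_w\in\E_\F$. For example, \eqref{eq:extract} gives $\G_e=1$ and
$\G_{s_i}=1-\e^{\La_i}x^{-\La_i}$. Set
\[
J(w)=\{j\in I\,;\,ws_j<w\},\qquad\rho_w=\sum_{j\in J(w)}\La_j .
\]
If $w$ is polynomial, then so is $ws_j$ for $j\in J(w)$, by \eqref{eq:D}.
Adapting the substitution in \cite[\S\,7]{KS}, we put
\[
f_w=x^{\rho_w}(1-\G_w).
\]
Thus $f_e=0$ and $f_{s_i}=\e^{\La_i}$.

\begin{lemma}\label{lem:rec}
Let $w$ be polynomial. Then $s_if_w=f_w$ for $i\notin J(w)$. For
$j\in J(w)$, put $u=ws_j$ and $\nu=\rho_w-\rho_u$. Then
\[
(1-s_j)f_w=(1-s_j)(x^\nu f_u)=-(1-s_j)(x^{s_j\nu}f_u).
\]
Moreover, for some set $S$ of neighbours of $j$ in the Dynkin diagram,
\begin{equation}\label{eq:nu}
\nu=\La_j-\sum_{i\in S}\La_i .
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:D} and Lemma~\ref{lem:inj}. If $i\notin J(w)$, then
$\D_i\G_w=\G_w$, which means $s_i\G_w=\G_w$. If $j\in J(w)$, then
$\D_j(1-\G_w)=\D_j(1-\G_u)$, and for every $f$ we have
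\[
x^{\rho_w}(1-x^{-\al_j})\D_jf=(1-s_j)(x^{\rho_w}f).
\]
This gives the first equality. The second holds because $s_jf_u=f_u$.

For $i\ne j$ we have $u\al_i=w\al_i+|a_{ji}|\,w\al_j$ with $w\al_j<0$. So
$J(w)\setminus\{j\}\subset J(u)$, and $J(u)\setminus J(w)$ consists of
neighbours of $j$.
\end{proof}

A seminorm $N$ on $V$ is \emph{admissible} if there is an $\eta\in\Cc$
such that
\[
N(s_i\la)\ge N(\la)\quad\text{whenever $\lan\eta,\la\ran\ge0$ and
$\lan h_i,\la\ran>0$.}
\]
For $f\in\E_\F$ let $N(f)$ be the maximum of $N$ on $\supp f$, with
$N(0)=0$.

\begin{lemma}[maximum principle]\label{lem:max}
Let $N$ be admissible. If $f,g_i\in\E_\F$ satisfy
$(1-s_i)f=(1-s_i)g_i$ for all $i\in I$, then $N(f)\le\max_iN(g_i)$.
\end{lemma}

\begin{proof}
Suppose that $f[\la]\ne0$ and $N(\la)>\max_iN(g_i)$. Then
$\la\notin P^W$. Lemma~\ref{lem:out}, applied to $\la$ or $-\la$, gives
distinct weights $\la_0=\la$, $\la_{r+1}=s_{i_r}\la_r$, with
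$N(\la_r)\ge N(\la)$. All the $g_i[\la_r]$ vanish, so
$f[\la_r]=f[\la_{r+1}]$ by \eqref{eq:coef}. This contradicts
\eqref{eq:fin}.
\end{proof}

Let $C_N$ be the maximum of $\min\{N(\nu),N(s_j\nu)\}$ over all $j\in I$
and all $\nu$ of the form \eqref{eq:nu}.

\begin{prop}\label{prop:lin}
If $N$ is admissible and $w\ne e$ is polynomial, then
$N(f_w)\le C_N(\ell(w)-1)$.
\end{prop}

\begin{proof}
We have $N(f_{s_i})=0$. The two preceding lemmas give
$N(f_w)\le C_N+\max_{j\in J(w)}N(f_{ws_j})$.
\end{proof}

\section{Affine flag manifolds}\label{sec:aff}

In \S\S\,\ref{sec:aff}--\ref{sec:ex} the algebra $\g$ is affine, and
$P=L\oplus\bigoplus_i\Z\al_i$ as in \cite{KS}. Tensor products with $R$
are taken over $\Z[q^{\pm1}]$. By \eqref{eq:KS} every $w$ is polynomial,
with $\G_w\in R\otimes\E$. Our $\G_w$ is written $\xi(\G_w)$ in
\cite{KS}; the map $\xi$ does not affect denominators.

We number $I=\{0,\dots,n\}$ as in \cite{Kac}, and write
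$\delta=\sum a_i\al_i$ and $c=\sum a_i^\vee h_i$. Then $a_0^\vee=1$ and
$\kappa^*=\sum a_i^\vee$. The \emph{level} of $\la$ is $\lan c,\la\ran$.
Let $P_0\subset P$ and $V_0\subset V$ be the parts of level zero. Let
$\E_k$ be the $\A$-span of the $x^\la$ of level $k$, so that
\[
\E^\circ=\A\oplus\bigoplus_{-\kappa^*<k<0}\E_k .
\]
The space $V_0$ has a $W$-invariant inner product with
$\lan h_i,\mu\ran=2(\al_i,\mu)/(\al_i,\al_i)$. We scale it so that the
longest simple roots have squared length $2$, and write $|\mu|$ for the
length of $\mu$.

Put $d_i=1$ if $\g$ is untwisted or of type $A_{2n}^{(2)}$, and
$d_i=a_i^\vee/a_i$ otherwise ($1\le i\le n$). Each $d_i$ divides
$d=\max_id_i$. Put $q_i=q^{d_i}$. Let $W_0=\lan s_1,\dots,s_n\ran$. By
\cite[\S\,6.5]{Kac} we have $W=M\rtimes W_0$, where $M$ is free abelian
with a basis $t_1,\dots,t_n$ such that
\begin{equation}\label{eq:t}
t_i\mu=\mu-d_i\lan h_i,\mu\ran\delta\qquad(\mu\in P_0).
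\end{equation}
Every $t\in M\setminus\{e\}$ acts as a non-zero translation on each
hyperplane of non-zero level in $V$.

Let $\varpi_i=\La_i-a_i^\vee\La_0$ and
$\Gamma=\sum_{i=1}^n\Z_{\ge0}\varpi_i$. Define $\sigma_{i,r}\in\E_\F$ by
\begin{equation}\label{eq:Sigma}
\Sigma_i=\sum_{r\ge0}\sigma_{i,r}z^r
=\exp\Bigl(\sum_{r\ge1}\frac{z^r}{r}
\sum_{\mu\in W_0\varpi_i}\frac{x^{r\mu}-\e^{r\mu}}{1-q_i^r}\Bigr).
\end{equation}
These elements are $W_0$-invariant. The $q$-binomial theorem, applied to
the factor belonging to each $\mu$, gives
\begin{equation}\label{eq:qbin}
\sigma_{i,r}=\sum_{\sum r_\mu=r}\ \prod_{\mu\in W_0\varpi_i}
\frac{(x^\mu-\e^\mu)(x^\mu-q_i\e^\mu)\cdots(x^\mu-q_i^{r_\mu-1}\e^\mu)}
{(q_i;q_i)_{r_\mu}} .
\end{equation}
For $\la=\sum\la_i\varpi_i\in\Gamma$ put
$\sigma_\la=\prod_i\sigma_{i,\la_i}$ and
$(q)_\la=\prod_i(q_i;q_i)_{\la_i}$. For $v\in W_0$ let
\[
\varepsilon_v=\prod_{1\le i\le n,\ v^{-1}\al_i<0}x^{v^{-1}\varpi_i}
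\]
be Steinberg's monomial; note that $\varepsilon_e=1$. Finally set
\[
\theta_{k,v,\la}=x^{k\La_0}\,\varepsilon_v\,\sigma_\la
\qquad(k\in\Z,\ v\in W_0,\ \la\in\Gamma).
\]

\begin{theorem}\label{th:basis}
The $(q)_\la\theta_{k,v,\la}$ form an $\A$-basis of $\E$, and the
$\theta_{k,v,\la}$ form an $\A$-basis of
\[
\widetilde\E=\{f\in R\otimes\E\,;\,\beta(f)\in K_B(X)\}.
\]
\end{theorem}

\begin{theorem}\label{th:span}
The class $[\OO_X]$ and the $\beta(\theta_{k,v,\la})$ with
$-\kappa^*<k<0$ form an $\A$-basis of $\Kf$. Consequently $\beta$ embeds
$\E^\circ$ in $\Kf$ with cokernel
\[
\bigoplus_{\la\in\Gamma}
\bigl(\A/(q)_\la\A\bigr)^{\oplus(\kappa^*-1)|W_0|},
\]
and induces an isomorphism $R\otimes\E^\circ\simeq R\otimes\Kf$.
\end{theorem}

In particular, $[\OO_X(\la)]$ has a finite Schubert expansion if and only
if $\la\in P^W$ or $-\kappa^*<\lan c,\la\ran<0$.

Since $\delta$ is primitive in $P$, each cyclotomic polynomial
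$\Phi_m=\Phi_m(q)$ is prime in the factorial ring $\A$. Moreover
$\e^\la\equiv1\bmod\Phi_m$ if and only if $\la\in m\Z\delta$. The ideal
$\{a\in\A\,;\,a\G_w\in\E\}$ is generated by a product of cyclotomic
polynomials. We denote it by $\den(w)$, normalized to have constant term
$1$. Let $\tau$ be the least length of an element of $M\setminus\{e\}$,
and put $C=(\kappa^*-1)\tau$.

\begin{theorem}\label{th:den}
Let $\ell\ge1$.
\begin{enumerate}[{\rm(i)}]
\item If $\ell(w)=\ell$, then $\den(w)$ divides $(q^d;q^d)_{\ell-1}$.
\item If $\ell(w)=\ell$, then $(q;q)_{\lfloor(\ell-1)/C\rfloor}$ divides
$\den(w)$.
\item In types $A_n^{(1)}$ and $C_n^{(1)}$ there is a $w$ of length
$\ell$ with $\den(w)=(q;q)_{\ell-1}$.
\end{enumerate}
\end{theorem}

\section{Integer-valued Laurent polynomials}\label{sec:int}

This section contains the proof of Theorem~\ref{th:basis}.

\subsection{The basis of $\E$}
Let $\varphi$ be the sum of the positive coroots of $W_0$, viewed as a
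linear form on $V$. It is positive on $\varpi_i$, and its maximum on
$W_0\varpi_i$ is attained only at $\varpi_i$. Put
$H_\la=(q)_\la\sigma_\la$. Since $q$-multinomial coefficients are
polynomials, \eqref{eq:qbin} shows that $H_\la\in\E_0^{W_0}$ and
\begin{equation}\label{eq:lead}
H_\la\in x^\la+\sum_{\varphi(\mu)<\varphi(\la)}\A x^\mu .
\end{equation}
The set $W_0\Gamma$ maps bijectively onto $P_0/P^W$. Hence the orbit sums
$\sum_{\mu\in W_0\la}x^\mu$ ($\la\in\Gamma$) form a basis of the
$W_0$-invariants of $\E_0$, and this remains true after any base change.
By \eqref{eq:lead} the same holds for the $H_\la$.

By Steinberg's theorem \cite[Theorem 2.2]{St}, the $\varepsilon_v$ form a
basis of $\Z[P_0]$ over $\Z[P_0]^{W_0}$. (The semisimple case of the
theorem suffices. Indeed $P_0$ embeds in the direct sum of the weight
lattice of $W_0$ and a lattice with trivial action, and $W_0$ preserves
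each coset of $P_0$ there.) So the $\varepsilon_vH_\la$ form an
$\A$-basis of $\E_0$. As $\E_k=x^{k\La_0}\E_0$, the first assertion of
Theorem~\ref{th:basis} follows.

\subsection{Integrality}

\begin{lemma}\label{lem:val}
An element $f\in R\otimes\E$ lies in $\widetilde\E$ if and only if
$f(w)\in\A$ for all $w\in W$. All the $\theta_{k,v,\la}$ lie in
$\widetilde\E$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds. Choose a
product $D$ of cyclotomic polynomials with $Df\in\E$, and write
$\beta(Df)=\sum\gamma_w[\OO_{X_w}]$. Now $D$ divides every
$i_w^*\beta(Df)$, and is coprime to $1-\e^\al$ for every real root $\al$.
By \eqref{eq:tri} and induction on $\ell(w)$, it divides every
$\gamma_w$. Hence $f\in\widetilde\E$.

Let $\mu\in W_0\varpi_i$. By \eqref{eq:t} and the normality of $M$, there
is a homomorphism $a_\mu\colon M\to\Z$ with
$t\mu=\mu-a_\mu(t)d_i\delta$. For $t\in M$ and $v\in W_0$ we get
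\begin{equation}\label{eq:Sigmat}
\Sigma_i(tv)=\exp\Bigl(\sum_{r\ge1}\frac{z^r}{r}
\sum_{\mu\in W_0\varpi_i}\e^{r\mu}\,
\frac{q_i^{-ra_\mu(t)}-1}{1-q_i^r}\Bigr).
\end{equation}
For an integer $a$, the quotient $(Q^{-a}-1)/(1-Q)$ is, up to sign, a
finite sum of powers of $Q$. So \eqref{eq:Sigmat} is a finite product of
factors $(1-zq_i^{j}\e^\mu)^{\pm1}$ and lies in $\A[[z]]$.
\end{proof}

\subsection{Reduction at a root of unity}
Fix $m\ge1$. Let $\Bbbk$ be the fraction field of $\A/\Phi_m\A$; it has
characteristic zero. Let $m_i$ be the order of $q_i$ in $\Bbbk^\times$.
The multiplicity of $\Phi_m$ in $(q)_\la$ is
\[
\deg_m\la=\sum_i\lfloor\la_i/m_i\rfloor .
\]
For $y\in\Z^n$ put $t(y)=\prod_jt_j^{m_jy_j}$. These elements form a
subgroup $M'\subset M$. By \eqref{eq:t} we have $\e^{t(y)\mu}=\e^\mu$ in
$\Bbbk$ for $\mu\in P_0$. It follows that
\[
\chi(y)=\e^{t(y)\La_0-\La_0}
\]
defines a homomorphism $\Z^n\to\Bbbk^\times$, and that
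\begin{equation}\label{eq:per}
f(t(y)w)=\chi(y)^kf(w)\quad\text{in $\Bbbk$, for $f\in\E_k$.}
\end{equation}
The map $\chi$ is injective, since $t(y)$ moves $\bar\La_0$ when $y\ne0$.

\begin{lemma}\label{lem:poly}
There are linearly independent linear forms $l_1,\dots,l_n$ on $\Bbbk^n$
with the following property. Let $w\in W$ and $\la\in\Gamma$, and write
$\la_i=u_im_i+\la_i'$ with $0\le\la_i'<m_i$. Then
$\sigma_\la(t(y)w)\in\Bbbk$ is a polynomial in $y$ of degree at most
$\deg_m\la$, and its part of that degree is
\[
\sigma_{\la'}(w)\prod_i\frac{l_i(y)^{u_i}}{u_i!} .
\]
\end{lemma}

\begin{proof}
Consider the last fraction in \eqref{eq:Sigmat} modulo $\Phi_m$. If
$m_i\nmid r$, it is unchanged when $t$ is replaced by $t(y)t$. If
$m_i\mid r$, it equals $a_\mu(t)$. Hence
\[
\Sigma_i(t(y)w)=\Sigma_i(w)\exp\Bigl(\sum_{m_i\mid r}\frac{z^r}{r}
\sum_{\mu\in W_0\varpi_i}a_\mu(t(y))\,\e^{r\mu}\Bigr).
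\]
The exponent is linear in $y$. Let $l_i(y)$ be its coefficient of
$z^{m_i}$, which is the lowest power of $z$ that occurs. Expanding the
exponential gives the assertions on the degree and on the top part.

Up to non-zero factors in its rows and columns, the matrix of the $l_i$ is
\[
\Bigl(\sum_{\mu\in W_0\varpi_i}\lan h_j,\mu\ran\,\e^{m_i\mu}\Bigr)_{i,j}.
\]
Its determinant is $\e^{\sum m_i\varpi_i}$ plus terms on whose exponents
$\varphi$ is smaller. Since $\varphi(\delta)=0$, it is non-zero in
$\Bbbk$.
\end{proof}

\begin{lemma}\label{lem:indep}
The functions $W\to\Bbbk$ given by the $\theta_{k,v,\la}$ are linearly
independent over $\Bbbk$.
\end{lemma}

\begin{proof}
We begin with the $\varepsilon_v\sigma_\la$ such that $\deg_m\la=0$. The
characters $P_0\to\Bbbk^\times$, $\mu\mapsto\e^{w\mu}$, are distinct for
distinct cosets $M'w$, so they are linearly independent. Equivalently,
the elements of $\E_0$ span all the functions $M'\backslash W\to\Bbbk$.
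By Lemma~\ref{lem:val}, $\varepsilon_vH_\la$ gives the zero function when
$\deg_m\la>0$. So the $\varepsilon_v\sigma_\la$ with $\deg_m\la=0$ already
span. Their number is $|W_0|\prod_im_i=[W:M']$, and therefore they are
independent.

Now let $\sum\gamma_{k,v,\la}\theta_{k,v,\la}=0$ be a non-trivial
relation, and evaluate it at $t(y)w$. The distinct characters $\chi^k$ of
$\Z^n$ are linearly independent over the polynomial functions. By
\eqref{eq:per} and Lemma~\ref{lem:poly} we get, for each $k$,
\[
\sum_{v,\la}\gamma_{k,v,\la}\,\varepsilon_v(w)\,\sigma_\la(t(y)w)=0 .
\]
Fix a $k$ that occurs. Among the $\la$ occurring with it choose one with
$\deg_m\la$ maximal, and let $(u_i)$ be its vector of quotients. The
coefficient of $\prod_il_i^{u_i}$ gives a non-trivial relation, valid for
all $w$, among the $\varepsilon_v(w)\sigma_{\la'}(w)$ with
$\deg_m\la'=0$. This contradicts the first paragraph.
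\end{proof}

To finish the proof of Theorem~\ref{th:basis}, write $f\in\widetilde\E$
as $\sum\gamma_{k,v,\la}\theta_{k,v,\la}$ with coefficients in
$R\otimes\A$. Suppose that the coefficients have a pole along some
$\Phi_m$, of maximal order $r\ge1$. All values of $\Phi_m^rf$ vanish in
$\Bbbk$, which contradicts Lemma~\ref{lem:indep}. So the coefficients lie
in $\A$.

\section{Proof of Theorem~\ref{th:span}}\label{sec:span}

The first lemma slightly sharpens \cite[Proposition 4.5]{KS}, by
identifying the part of level zero. The second is its converse.

\begin{lemma}\label{lem:level}
Only levels $k$ with $-\kappa^*<k<0$ occur in $1-\G_w$.
\end{lemma}

\begin{proof}
This is clear for $w=e$. Let $w\ne e$, and let $k$ be outside this range.
By Lemma~\ref{lem:rec} and induction on $\ell(w)$, the component of $f_w$
of level $k+\lan c,\rho_w\ran$ is $W$-invariant. Since
$\emptyset\ne J(w)\ne I$, we have $0<\lan c,\rho_w\ran<\kappa^*$, so this
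level is not zero. The component vanishes by \eqref{eq:inv}.
\end{proof}

\begin{lemma}\label{lem:finite}
If $-\kappa^*<k<0$, then $\beta(\E_k)\subset\Kf$.
\end{lemma}

\begin{proof}
The point $o=(k/\kappa^*)\sum_i\La_i\in V$ has level $k$, and
$-1<\lan h_i,o\ran<0$ for all $i$. Let $\la$ have level $k$, and put
$r=\lan h_i,\la\ran$. Then
\[
\partial_ix^\la=
\begin{cases}
\sum_{j=1}^{r}x^{\la-j\al_i}&\text{if }r\ge0,\\[1ex]
-x^\la-\sum_{j=1}^{-r-1}x^{\la+j\al_i}&\text{if }r<0.
\end{cases}
\]
On the line $\la+\R\al_i$, the distance $|\mu-o|$ is a strictly
increasing function of $|\lan h_i,\mu-o\ran|$. For the weights $\mu$ in
the two sums, $\lan h_i,\mu\ran$ lies in $[-r,r-2]$ and in $[r+2,-r-2]$
respectively. So all of them are strictly closer to $o$ than $\la$ is.

Since $k>-\kappa^*$, some $\lan h_i,\la\ran$ is non-negative. Hence a
product of the operators $\partial_i$ in which every $i\in I$ occurs
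sends $x^\la$ to a combination of strictly closer weights. Only finitely
many points of $\bar P$ of level $k$ are closer to $o$ than $\la$.
Therefore any sufficiently long composite of such products kills $x^\la$.

The proper standard parabolic subgroups of $W$ are finite, so every
sufficiently long segment of a reduced word contains every letter. The
lemma now follows from \eqref{eq:extract}.
\end{proof}

By Theorem~\ref{th:basis} and Lemma~\ref{lem:level}, each $\G_w$ is an
$\A$-combination of $1$ and the $\theta_{k,v,\la}$ with $-\kappa^*<k<0$.
Conversely, for such $k$ the element $\beta(\theta_{k,v,\la})$ lies in
$K_B(X)$, and its multiple by $(q)_\la$ lies in $\Kf$ by
Lemma~\ref{lem:finite}. So it lies in $\Kf$ itself. As $\beta$ is
injective, we obtain the asserted basis. The other assertions follow
because $1$ and the corresponding $(q)_\la\theta_{k,v,\la}$ form a basis
of $\E^\circ$.

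\section{Weights of affine Grothendieck polynomials}\label{sec:wt}

\begin{lemma}\label{lem:adm}
Let $\|\cdot\|$ be a $W$-invariant norm on $V_0$, and let $p\in V$ be
dominant of level $1$. Then $N(\la)=\|\la-\lan c,\la\ran p\|$ is an
admissible seminorm.
\end{lemma}

\begin{proof}
Take $\eta=c$. Let $k=\lan c,\la\ran\ge0$ and $\lan h_i,\la\ran>0$, and
put $\mu=\la-kp$. Then $\mu$ lies on the segment joining
\[
s_i\la-kp=\mu-\lan h_i,\la\ran\al_i\quad\text{and}\quad
s_i(s_i\la-kp)=\mu+k\lan h_i,p\ran\al_i .
\]
Both ends have norm $N(s_i\la)$.
\end{proof}

Let $\Delta_{\rm long}\subset V_0$ be the set of $W$-conjugates of the
longest simple roots. From now on
\[
\|\mu\|=\epsilon\max_{\al\in\Delta_{\rm long}}|(\al,\mu)|,
\]
where $\epsilon=1/2$ in type $E_8^{(1)}$ and $\epsilon=1$ otherwise. Each
form $(\al,\cdot)$ is conjugate to a simple coroot. Therefore
\begin{equation}\label{eq:CS}
\|\mu\|\le\epsilon\sqrt2\,|\mu|\quad(\mu\in V_0),\qquad
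\|\mu\|\in\epsilon\Z\quad(\mu\in P_0).
\end{equation}
If $\al\in\Delta_{\rm long}$ is dominant for $W_0$, then every
$(\al,\varpi_i)$ is a positive integer. In type $E_8^{(1)}$ it is a
coefficient of the highest root, and so is at least $2$. Hence
\begin{equation}\label{eq:size}
\sum_i\la_i\le\|\la\|\qquad(\la\in\Gamma).
\end{equation}

\begin{prop}\label{prop:wt}
If $w\ne e$ and $\mu\in\supp f_w$ has level zero, then
$\|\mu\|\le\ell(w)-1$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:lin} it suffices to choose $p$ in
Lemma~\ref{lem:adm} so that $C_N\le1$. We claim that this follows from
\begin{equation}\label{eq:goal}
N(\La_j)\le1\quad\text{and}\quad N(\La_j-\La_i)\le1
\quad\text{for all adjacent $i,j$.}
\end{equation}
Let $\nu$ be as in \eqref{eq:nu}, and put $r_j=\sum_{i\ne j}|a_{ij}|$. In
$V$ the vector $-s_j\nu=\al_j-\nu$ is $\La_j$ minus a sum of $r_j-|S|$
fundamental weights of neighbours of $j$. So \eqref{eq:goal} gives
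$\min\{N(\nu),N(s_j\nu)\}\le1$ unless $|S|\ge2$ and $r_j-|S|\ge2$.

By the list of affine diagrams, the exception occurs only when
$S=\{i,i'\}$ and $j$ is the central node of $D_4^{(1)}$, $B_3^{(1)}$,
$D_3^{(2)}$ or $G_2^{(1)}$. There $\nu=-(\al_i+\al_{i'})/2$ in $V$, with
$\al_i\perp\al_{i'}$. Thus $\nu$ has level zero and $|\nu|\le1$, and
\eqref{eq:CS} gives $N(\nu)\le1$. This proves the claim.

It remains to check \eqref{eq:goal}. By ``projection'' we mean the
projection of $V$ onto $V_0$ along $p$.

\medskip\noindent
{\em Type $A_n^{(1)}$.}\quad Take $p=\La_0$. The projections of the
weights in \eqref{eq:goal} are zero or minuscule, so they have norm at
most $1$.

\medskip\noindent
{\em The other classical types.}\quad These are $B_n^{(1)}$,
$C_n^{(1)}$, $D_n^{(1)}$, $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$ and
$D_{n+1}^{(2)}$. There are coordinates $(y_1,\dots,y_n;z)$ on $V$, with
$z$ a positive multiple of the level, in which $h_i=y_i-y_{i+1}$ for
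$0<i<n$, while $h_0$ and $h_n$ are as in the following lists. The lists
also define integers $a\le b$.
\begin{align*}
(h_0,a)&=(z-y_1,\,0),\quad(2z-2y_1,\,1)\quad\text{or}\quad(2z-y_1-y_2,\,2),\\
(h_n,b)&=(y_n,\,n),\quad(2y_n,\,n-1)\quad\text{or}\quad(y_{n-1}+y_n,\,n-2).
\end{align*}
On $V_0$ the norm is $\max_i|y_i|$ if $b=n$, and
$\max_{i\ne j}(|y_i|+|y_j|)$ otherwise. In both cases it is at most $1$ on
the coordinate vectors and on the cube $[-\frac12,\frac12]^n$.

The nodes $a,\dots,b$ form a chain, and $\La_j=(1^j,0^{n-j};1)$ for
$a\le j\le b$. Take $p$ proportional to $\La_a+\La_b$. The projection is
then
\[
(y;z)\longmapsto y-z\bigl(1^a,(\tfrac12)^{b-a},0^{n-b}\bigr).
\]
These $\La_j$ project into the cube, and consecutive ones differ by a
coordinate vector. A node $j>b$ is adjacent only to $b$, and both $\La_j$
and $\La_b-\La_j$ have the form $\frac12(1^b,\pm1,\dots,\pm1;1)$. A node
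$j<a$ is adjacent only to $a$, and both $\La_j$ and $\La_a-\La_j$ have
the form $(y_1,\dots,y_a,0^{n-a};\frac12)$ with $y_i\in\{0,1\}$. All of
these project into the cube.

\medskip\noindent
{\em The exceptional types.}\quad Let $b$ be the branch node if there is
one, and the middle node otherwise. Take $p=\La_b/a_b^\vee$. The diagram
$I\setminus\{b\}$ is a union of chains of type $A$, each attached to $b$
at one end. The projections
\[
\omega_j=\La_j-(a_j^\vee/a_b^\vee)\La_b\qquad(j\ne b)
\]
are its fundamental weights, and $\omega_b=0$. For adjacent $i,j$ the
vector $\omega_j-\omega_i$ is, up to sign, a weight of the vector
representation of one chain. It is therefore conjugate to some
$\pm\omega_k$, and it is enough to show $\|\omega_j\|\le1$.

The $k$-th fundamental weight of a chain $A_r$ has squared length at most
$k(r+1-k)/(r+1)$. Using \eqref{eq:CS} we obtain the following table.
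\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|c|c}
\text{type}&\text{position of }j&\|\omega_j\|\le&\|\omega_j\|\in\\ \hline
G_2^{(1)},\ D_4^{(3)}&A_1&1&\\
F_4^{(1)},\ E_6^{(2)},\ E_6^{(1)}&A_2&\sqrt{4/3}&\frac13\Z\\
E_7^{(1)}&A_1,\text{ or an end of }A_3&\sqrt{3/2}&\frac14\Z\\
E_7^{(1)}&\text{the middle of }A_3&\sqrt2&\frac12\Z\\
E_8^{(1)}&A_1,\ A_2\text{ or }A_5&\sqrt3/2&
\end{array}
\]
The last column comes from the denominator of $a_j^\vee/a_b^\vee$. Since
$\sqrt{4/3}<4/3$, $\sqrt{3/2}<5/4$ and $\sqrt2<3/2$, every row gives
$\|\omega_j\|\le1$.
\end{proof}

\section{Proof of Theorem~\ref{th:den} (i), (ii)}\label{sec:den}

Fix $m$ and keep the notation of \S\,\ref{sec:int}. Let $r(w)$ be the
multiplicity of $\Phi_m$ in $\den(w)$. It is also the order of the pole of
$f_w$ along $\Phi_m$.

\subsection{The upper bound}
We show by induction on $\ell=\ell(w)$ that $\Phi_m^{r(w)}$ divides
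$(q^d;q^d)_{\ell-1}$. For $\ell=1$ we have $r(w)=0$. For $\ell>1$ the
induction hypothesis allows us to assume that $r=r(w)$ exceeds $r(ws_j)$
for all $j\in J(w)$.

Let $\bar f\in\Bbbk\otimes_\A\E$ be the reduction of $\Phi_m^rf_w$. It is
non-zero, and it is $W$-invariant by Lemma~\ref{lem:rec}. Its support is
finite and stable under $M$, so it has level zero. Hence
$\bar f=\sum_\la\bar\gamma_\la H_\la$ with $\bar\gamma_\la\in\Bbbk$.
Choose $\la$ with $\bar\gamma_\la\ne0$ and $\varphi(\la)$ maximal. By
\eqref{eq:lead} we have $\bar\la\in\supp f_w$. So
Proposition~\ref{prop:wt} and \eqref{eq:size} give
\[
\sum_i\la_i\le\ell-1 .
\]

On the other hand, $f_w\in\widetilde\E$ by Lemma~\ref{lem:val}. By
Theorem~\ref{th:basis}, the coefficient $\gamma$ of
$\theta_{0,e,\la}=H_\la/(q)_\la$ in $f_w$ lies in $\A$. Now
$\bar\gamma_\la$ is the reduction of $\Phi_m^r\gamma/(q)_\la$. Since it is
non-zero, $\Phi_m^r$ divides $(q)_\la$. Finally,
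\[
(q)_\la\ \bigm|\ \prod_i(q^d;q^d)_{\la_i}\ \bigm|\ (q^d;q^d)_{\ell-1}.
\]

\subsection{The lower bound}
Put $r=r(w)$. By Lemma~\ref{lem:level} and Theorem~\ref{th:basis},
\[
\G_w=1+\sum_{-\kappa^*<k<0}\ \sum_{v,\la}
\gamma_{k,v,\la}\theta_{k,v,\la},\qquad\gamma_{k,v,\la}\in\A,
\]
and $(q)_\la$ divides $\den(w)\gamma_{k,v,\la}$. So $\gamma_{k,v,\la}$
vanishes in $\Bbbk$ unless $\deg_m\la\le r$.

Choose $t\in M$ of length $\tau$. Then $t^m=t(y)$ for some $y\ne0$, and
$\chi_0=\chi(y)$ is not a root of unity. By \eqref{eq:per} and
Lemma~\ref{lem:poly}, we have in $\Bbbk$
\[
\G_w(t^{mj})=1+\sum_{-\kappa^*<k<0}\chi_0^{kj}\,Q_k(j)\qquad(j\in\Z),
\]
where the $Q_k$ are polynomials of degree at most $r$. Let $T$ be the
shift $j\mapsto j+1$. The operator $\prod_k(T-\chi_0^k)^{r+1}$ sends this
sequence to the non-zero constant $\prod_k(1-\chi_0^k)^{r+1}$. Hence
$\G_w(t^{mj})\ne0$ for some $j$ with $0\le j\le(\kappa^*-1)(r+1)$.

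By \eqref{eq:tri} this forces $w\le t^{mj}$, and so $\ell\le mC(r+1)$.
Thus $r\ge\lfloor(\ell-1)/(mC)\rfloor$. The right side is the
multiplicity of $\Phi_m$ in $(q;q)_{\lfloor(\ell-1)/C\rfloor}$.

\section{Examples with maximal denominator}\label{sec:ex}

We now prove Theorem~\ref{th:den} (iii). Let $i_1,i_2,\dots$ be the
periodic sequence whose period is
\[
(0,1,\dots,n)\ \text{ in type }A_n^{(1)},\qquad
(0,1,\dots,n,n-1,\dots,1)\ \text{ in type }C_n^{(1)}.
\]
Let $h\ge2$ be the length of the period. The simple roots in one period
add up to $\delta$. No braid relation or cancellation applies to the word
$w_\ell=s_{i_1}\cdots s_{i_\ell}$. By Tits' solution of the word problem
it is the only reduced expression of $w_\ell$, and so
$J(w_\ell)=\{i_\ell\}$.

Write $f_\ell=f_{w_\ell}$ and $\nu_\ell=\La_{i_\ell}-\La_{i_{\ell-1}}$.
The $\nu_\ell$ have level zero. In $V$ we have
$\al_{i_\ell}=2\La_{i_\ell}-\La_{i_{\ell-1}}-\La_{i_{\ell+1}}$, whence
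$s_{i_\ell}\bar\nu_\ell=\bar\nu_{\ell+1}$. Any $h$ consecutive
$\bar\nu_\ell$ are distinct, and they all have the same length $\varrho$.
Apply Lemma~\ref{lem:adm} to the Euclidean norm. Lemmas~\ref{lem:rec} and
\ref{lem:max} then give
\begin{equation}\label{eq:ball}
|\mu|\le(\ell-1)\varrho\qquad\text{for }\mu\in V_0\cap\supp f_\ell .
\end{equation}

We claim that
\[
(q;q)_{\ell-1}\,f_\ell[(\ell-1)\nu_{\ell+1}]\ \text{ is a unit of }\A .
\]
Together with part (i), this gives $\den(w_\ell)=(q;q)_{\ell-1}$.

The claim holds for $\ell=1$. Let $\ell\ge2$ and
$g=x^{\nu_\ell}f_{\ell-1}$. Then $(1-s_i)f_\ell$ equals $(1-s_i)g$ for
$i=i_\ell$, and is zero for the other $i$. Define
\[
\mu_0=(\ell-1)\nu_\ell,\qquad
\mu_{j+1}=s_{i_{\ell+j}}\mu_j=\mu_j-(\ell-1)\al_{i_{\ell+j}} .
\]
Then $\bar\mu_j=(\ell-1)\bar\nu_{\ell+j}$ and
$\mu_h=\mu_0-(\ell-1)\delta$. For $0<j<h$ we have
$|\mu_j-\nu_\ell|>(\ell-2)\varrho$, so $g[\mu_j]=0$ by \eqref{eq:ball}.
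Since also $i_{\ell+h-1}\ne i_\ell$, \eqref{eq:coef} gives
\[
f_\ell[\mu_0]-f_\ell[\mu_1]=g[\mu_0],\qquad
f_\ell[\mu_1]=\dots=f_\ell[\mu_h]=q^{\ell-1}f_\ell[\mu_0].
\]
Therefore
\[
(1-q^{\ell-1})f_\ell[\mu_1]=q^{\ell-1}f_{\ell-1}[(\ell-2)\nu_\ell].
\]
As $\mu_1-(\ell-1)\nu_{\ell+1}\in P^W$, the claim follows by induction.

\begin{remark}
The exponent $d$ in Theorem~\ref{th:den} (i) cannot be dropped. In type
$D_{n+1}^{(2)}$ with $n\ge3$, take $w=s_1s_2$ and $\nu=\La_2-\La_1$. The
reflections $s_2,\dots,s_n,\dots,s_1,s_0,s_1$, applied in turn, carry
$\nu$ to $\nu-2\delta$, and no intermediate weight has class $\bar\nu$.
The same computation gives $(1-q^2)f_w[\nu]=\e^{\La_1}$. Hence
$\den(w)=1-q^2$.
\end{remark}

\section{Flag manifolds of indefinite type}\label{sec:indef}

Let $\g$ be of indefinite type, with any lattice $P$ as in
\S\,\ref{sec:flag}. By definition, $w$ is polynomial exactly when a
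non-zero $\A$-multiple of $[\OO_{X_w}]$ lies in $\beta(\E)$.

\begin{theorem}\label{th:indef}
Some element of $W$ is not polynomial. More precisely:
\begin{enumerate}[{\rm(i)}]
\item The number of polynomial elements of length at most $\ell$ is
$O(\ell^{|I|})$. If $|I|\ge3$, the number of all elements of length at
most $\ell$ grows exponentially.
\item If $|I|=2$, some element of length at most $3$ is not polynomial.
\end{enumerate}
\end{theorem}

\subsection{Proof of (i)}
For $\eta\in\Cc$ the seminorm $|\lan\eta,\cdot\ran|$ is admissible. The
set $\Cc$ has non-empty interior, so it contains a basis of $V^*$. Apply
Proposition~\ref{prop:lin} to each member of this basis. We find that the
supports of all the $\G_w$ with $\ell(w)\le\ell$ lie in a single subset
of $\bar P$ with $O(\ell^{|I|})$ elements. These $\G_w$ are linearly
independent over $\F$, which gives the first assertion.

Let $|I|\ge3$, and suppose that the Coxeter system of $W$ were finite or
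affine. Then every $s_is_j$ would have finite order $m_{ij}$, so that
$a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$. The symmetrized Cartan matrix would
be a rescaling of the positive semidefinite matrix $(-\cos(\pi/m_{ij}))$,
which is impossible in indefinite type. An irreducible Coxeter group
that is neither finite nor affine contains a non-abelian free group
\cite{dlH}, and so has exponential growth.

\subsection{Proof of (ii)}
Let $I=\{1,2\}$, $a=-a_{12}$ and $b=-a_{21}$, with $a\ge b$ and $ab\ge5$.
In the coordinates $y_i=\lan h_i,\cdot\ran$ on $\bar P$ we have
$\bar\al_1=(2,-b)$ and $\bar\al_2=(-a,2)$. The form
\[
\Omega(y_1,y_2)=by_1^2+ab\,y_1y_2+ay_2^2
\]
is $W$-invariant.

\begin{sublemma}
Let $\{i,j\}=I$, and let $f,g\in\E_\F$ satisfy $s_if=f$ and
$(1-s_j)f=(1-s_j)g$. Then $\supp g$ cannot contain exactly one point at
which $\Omega<0$.
\end{sublemma}

\begin{proof}
Suppose that $\bar\mu$ is the only such point. No reflection fixes it,
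because $\Omega\ge0$ on the coordinate axes. Its orbit in $\bar P$ is
infinite: choose $\eta\in\Cc$ with all $\lan\eta,\al_k\ran<0$, so that
$\lan\eta,\cdot\ran$ is strictly increasing along the sequence that
Lemma~\ref{lem:out} attaches to $\mu$ or $-\mu$. As $W$ is infinite
dihedral, the stabilizer of $\bar\mu$ is trivial.

Hence $g[w\mu]=0$ for $w\ne e$. It follows that $f[\,\cdot\,]$ is
constant on each of the two infinite sequences
\[
\mu,\ s_i\mu,\ s_js_i\mu,\ \dots\qquad\text{and}\qquad
s_j\mu,\ s_is_j\mu,\ s_js_is_j\mu,\ \dots
\]
By \eqref{eq:fin} it vanishes on both. But
$f[\mu]-f[s_j\mu]=g[\mu]\ne0$.
\end{proof}

Put $\nu=\La_1-\La_2$ and $u=s_2s_1$. If $b\ge2$, then
$\Omega(\bar\nu)=a+b-ab<0$. If $u$ were polynomial, then by
Lemma~\ref{lem:rec} the pair $f=f_u$, $g=\e^{\La_2}x^\nu$ would
contradict the sublemma.

Let $b=1$, so that $a\ge5$, and suppose that $w=s_2s_1s_2$ is polynomial.
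Then so is $u$. The weight $s_1\nu$ has coordinates $(-1,0)$, so it is
fixed by $s_2$. By Lemma~\ref{lem:rec} the element
$f_u+\e^{\La_2}x^{s_1\nu}$ is $W$-invariant, and hence lies in $\F$. Thus
the support of $g=x^{-\nu}f_u$ consists of $(-2,1)$ and possibly
$(-1,1)$. We have $\Omega(-2,1)=4-a<0$ and $\Omega(-1,1)=1$. The pair
$f_w$, $g$ now contradicts the sublemma. This proves
Theorem~\ref{th:indef}.

\end{document}
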